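# Removing cycles from dependent type theories: finite replacements and an exact criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Haselwarter and Lumsdaine proved that an acceptable type theory with sequential contexts and premises is equivalent to a well-founded one. Their replacement is always infinite, and they leave aside cycles in contexts and among premises. Under their hypotheses, we give a replacement that is finite, and computable in polynomial time, whenever the theory is finite. We then drop sequentiality and characterise the finitary acceptable theories that have a replacement. We determine which combinations of the three kinds of cycle can always be removed, and show that the existence of a replacement is Σ⁰₁-complete.

## 1. Introduction

### 1.1 Previous results

In an *acceptable* type theory in the sense of Bauer, Haselwarter and Lumsdaine [BHL], the presuppositions of every rule are derivable, but possibly in a circular way. Their example is a universe containing its own code:

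$$\Longrightarrow \mathsf u:\mathsf{El}(\mathsf u),\qquad\quad a:\mathsf{El}(\mathsf u)\Longrightarrow \mathsf{El}(a)\ \mathsf{type}.\tag{U}$$

They distinguish cycles among the types of a context, among the premises of a rule, and among the rules of a theory. Their concluding theorem removes the third kind.

> **Well-founded replacement** [BHL, Corollary 6.30 and Theorem 6.32]. If T is acceptable, with finite sequential contexts and premises, then there is a well-founded theory T^wf and a conservative map T^wf → T that has a section.

The theory T^wf is obtained by repeatedly adding a symbol for every derivable object rule and an axiom for every derivable equation. It is infinite even when T is finite, and its definition refers to derivability in T. The other two kinds of cycle are explicitly set aside [BHL, §6.5].

To my knowledge this is the strongest previous result. Haselwarter and Bauer [HB] build well-foundedness into their definition of finitary type theories. Altenkirch, Kaposi, Šinkarovs and Végh [AKŠV] justify self-referential typings by declarations and equations in a series of examples. Dowek [D] shows that, for pure type systems, a presentation whose contexts need not be well-formed is equivalent to the usual one.

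### 1.2 New results

Throughout, each symbol has finite arity and each rule has finitely many premises. A theory is *finite* if it has finitely many symbols and rules. Full definitions are in §2.

A theory is *sequential* if it has its congruence rules and has no cycles in contexts or among premises. It may have cycles among rules, and need not have one rule per symbol. A theory is *acyclic* if it is acceptable and has no cycles of any kind, that is, it is well-presented with sequential rules.

A **replacement** of T is an acyclic theory W with theory maps s: T → W and t: W → T such that:

- ts is the identity on syntax;
- st is the identity up to judgemental equality on each symbol of W.

The map t is then conservative (Corollary 9), so a replacement gives the conclusion of the theorem above.

**Theorem 1 (small replacements).** Every acceptable sequential theory T has a replacement. Suppose T is finite, its rules contain N occurrences of symbols, metavariables and variables, and each symbol rule has at most q equality premises. Then the replacement has at most N additional symbols and, apart from congruence rules, at most (q+2)N additional equations. It is computable in polynomial time from the rules, with premises and contexts listed in order. No derivations are needed as input.

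A *sequential axiomatisation* of T is a sequential theory on the same signature with the same derivable rules.

**Theorem 2 (exact criterion).** For any acceptable theory T, the following are equivalent.

1. T has a replacement.
2. There are a sequential theory W and theory maps s: T → W and t: W → T with ts = id.
3. T has a sequential axiomatisation.

If these hold and T is finite, then T has a finite replacement.

To *check* a rule is to derive, from its premises, the presuppositions of its premises and conclusion, and Δ ⊢ Δ(x) type for each premise context Δ and each variable x of Δ. The three kinds of cycle are excluded by the following restrictions. In each case, both expressions and derivations may use only what comes earlier.

- **(ctx)** Each context can be listed so that each type is checked in the preceding context.
- **(prem)** The premises of each rule can be listed so that each is checked from the preceding ones.
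- **(rule)** The rules, including congruence rules, have a well-founded order in which each is checked using earlier ones.

**Theorem 3 (classification).** Fix a subset of these restrictions, and consider the acceptable theories whose rules can be checked subject to that subset. All these theories have replacements if and only if the subset contains (ctx) and at least one of (prem) and (rule).

Thus cycles among premises can be removed, as can cycles among rules. In general the two together cannot be removed, nor can cycles in contexts alone.

**Theorem 4 (undecidability).** Whether a finite acceptable theory has a replacement is Σ⁰₁-complete, even for theories without binders.

Naming expressions by new symbols comes from [BHL], as does the saturated theory in §5. The labelling of derivations in §5 is a form of elaboration, as in [PK]. Lemma 10 uses the standard method of Kripke logical relations, and Lemma 11 is a general form of the idea of [AKŠV]. We do not use the well-founded replacement theorem itself. The metatheory is ordinary set theory with choice.

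## 2. Preliminaries

### 2.1 The calculus

We use the calculus of [BHL, §§3–5] with de Bruijn scopes, written with named variables. A raw context Γ assigns to each of its variables x a type expression Γ(x), which may mention any variable of Γ.

The *object* judgements A type and e : A are written B[e], with head e and boundary B. We write e ≡ e′ : B for the corresponding type or term equation. The *presuppositions* of a judgement say that its expressions other than the head are types, or terms of the stated type.

All rules P ⟹ J have empty conclusion context and are *tight*. This means that each metavariable M is introduced by exactly one premise Δ ⊢ B[M(x̄)], where x̄ lists the variables of Δ, and that there are no other object premises. An instantiation I in context Γ turns a premise Δ ⊢ J into Γ, IΔ ⊢ IJ. It is *valid* if all instantiated premises are derivable. A rule is *derivable* if its conclusion can be derived from its premises as hypotheses, with metavariables treated as extra symbols.

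The family $P_\equiv$ consists of two copies P′ and P″ of P, together with Δ′ ⊢ M′(x̄) ≡ M″(x̄) : B′ for each object premise. The *congruence rule* of P ⟹ B[e] is $P_\equiv$ ⟹ e′ ≡ e″ : B′. A theory is *congruous* if it contains the congruence rules of its object rules. It is *acceptable* if, in addition:

- the presuppositions of the premises and conclusion of each rule follow from its premises;
- its object rules correspond bijectively to its symbols, and the rule for S has head Ŝ, the generic application of S to the metavariables of that rule.

The structural rules are as follows.

- The variable rule infers Γ ⊢ x : Γ(x) from Γ ⊢ Γ(x) type.
- Reflexivity, symmetry, transitivity and conversion list as premises the types, then the terms, then the equations involved.
- Substitution infers Γ ⊢ J[f] from Δ ⊢ J and the judgements Γ ⊢ f(x) : Δ(x)[f]. The premise for x may be omitted when f(x) is a variable whose type in Γ is literally Δ(x)[f]. In particular, weakening is available.
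- Equality substitution infers e[f] ≡ e[g] : B[f] from B[e], for well-typed, componentwise equal f and g. It has a similar provision for omitting premises.

A *syntax map* interprets symbols by expressions. It is a *theory map* if it sends rules to derivable rules. We use four results of [BHL].

**(F1)** Derivations can be instantiated, grafted onto hypotheses, and translated along theory maps (§§2, 4 and 6.5).

**(F2)** Suppose the presuppositions of each rule follow from its premises, and those of each hypothesis follow from the hypotheses. Then every derivable judgement has derivable presuppositions (Theorem 5.15). The theorem is stated without hypotheses, which add one immediate case to its induction.

**(F3)** In a congruous theory, a judgement derivable without hypotheses has a derivation using neither substitution rule (Theorem 5.22).

**(F4)** In an acceptable theory, without hypotheses, Γ ⊢ x : A implies Γ ⊢ Γ(x) ≡ A. If Γ ⊢ B[S(I)] is derivable, then I is valid for the rule of S. For a term, the type given by that rule is equal to the type in B (Theorem 5.27).

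Whenever (F2) applies, we leave the typing premises of equality and conversion rules implicit. We also use the following consequence.

**(C)** Let Δ = (xⱼ : Aⱼ) and Λ = (xⱼ : Cⱼ) be lists with $\Gamma,\Delta_{<j}\vdash A_j\equiv C_j$ for each j. Then the same judgements are derivable in Γ, Δ and in Γ, Λ. Moreover, the head, type or sides of a derivable judgement can be replaced by equal expressions.

Indeed, induction on j, using conversion, shows that the identity substitution is well-typed in both directions. The last assertion follows from (F2), conversion, symmetry and transitivity.

### 2.2 Sequential and acyclic theories

A context is *well-formed* if it is a list in which each type is derivably a type in the preceding context. A judgement or boundary is *well-formed* if its context is well-formed and its presuppositions are derivable. A well-formed judgement need not be derivable.

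A premise family is *sequential* if it can be listed so that each boundary is well-formed using only the preceding premises and their metavariables. A rule is sequential if its premises are sequential and its conclusion is well-formed over them. A **sequential theory** is a congruous theory all of whose rules are sequential over the whole theory. The structural equivalence and conversion rules are sequential.

An **acyclic theory** is built along a well-founded order. Each step adds an equation, or a new symbol with its symbol rule and congruence rule. The equation or symbol rule must be sequential over what precedes it.

The *slots* of a rule are the types in its premise contexts, and the types and equation sides in the boundaries of its premises and conclusion. We list them premise by premise, ending with the conclusion. Within a judgement the context comes first, and the type of a term equation precedes its sides.

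Each slot e has a *position* (Θ; Γ; B), built from earlier slots. Here Θ consists of the earlier premises, Γ is the preceding context, and B is the boundary that e must fill. Sequentiality says exactly that Θ derives Γ ⊢ B[e] for every slot.

Following [BHL], we *promote* a context Γ to a premise family Γ♯ by turning its variables into nullary metavariables.

**(P)** If Θ is sequential and Γ ⊢ J is well-formed over Θ, then Θ, Γ♯ ⟹ J♯ is sequential. It is derivable if and only if Θ derives Γ ⊢ J.

To pass to promoted judgements, substitute the new metavariables for the variables. To return, instantiate them by the variables of Γ.

### 2.3 Basic lemmas

In this subsection V is a sequential theory and Q is a sequential family over it. Form V[Q] by making the metavariables of Q into symbols and adding the rule Δ♯ ⟹ J♯ for each premise Δ ⊢ J, together with the congruence rules.

**Lemma 5.** V[Q] derives exactly the judgements that V derives from Q.

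*Proof.* An instance of an added rule is a substitution or equality substitution into a hypothesis. Conversely, by induction along Q, each premise context Δ is well-formed in V[Q]. Instantiating Δ♯ ⟹ J♯ by the variables of Δ therefore gives Δ ⊢ J. ∎

The next lemma has an analogue in [HB]. Its proof adapts [BHL, Lemma 5.21].

**Lemma 6.** The family $Q_\equiv$ is sequential. If Q derives Γ ⊢ B[e], then $Q_\equiv$ derives Γ′ ⊢ e′ ≡ e″ : B′.

*Proof.* Induct on the length of Q. Consider an object premise Δ ⊢ M(x̄) : A, with Δ = (xⱼ : Aⱼ). For a type premise, omit everything concerning A. The induction hypothesis for the preceding premises gives

$$\Delta'_{<j}\vdash A'_j\equiv A''_j,\qquad \Delta'\vdash A'\equiv A''.\tag{1}$$

By (C), Δ′ ⊢ M″(x̄) : A′. Hence $Q_\equiv$ is sequential when listed as Q′, then Q″, then the equations in order.

For the second assertion, call Γ* a *mixture* of Γ if it gives each x either the type Γ(x)′ or the type Γ(x)″. By Lemma 5 and (F3), we may induct on a substitution-free derivation of Γ ⊢ J in V[Q]. We show that in every mixture, $Q_\equiv$ derives J′, J″ and, if J = B[e], the equation e′ ≡ e″ : B′.

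*Variable rule.* Induction gives Γ(x)′ ≡ Γ(x)″. Use the variable rule, conversion and reflexivity.

*A rule of V, or an equivalence or conversion rule, instantiated by I.* For each premise context Δ, both Γ*, I′Δ and Γ*, I″Δ are mixtures of Γ, IΔ. Thus I′ and I″ are valid, giving J′ and J″. For an object rule of V, its congruence rule gives the equation. For term conversion, convert the equation supplied by induction.

*An added rule.* Substitution or equality substitution into the two copies of the hypothesis gives J′ and J″. It remains to treat J = (M(f) : A[f]). By induction, f′ and f″ are componentwise equal, and are well-typed for Δ′ and Δ″ respectively. By (1) and induction on j, f″ is also well-typed for Δ′. Equality substitution gives M′(f′) ≡ M′(f″) and A′[f′] ≡ A′[f″]. Substitution into the equational hypothesis gives M′(f″) ≡ M″(f″). Conclude by conversion and transitivity. ∎

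Lemma 6 has three consequences.

**(A)** If a sequential object rule is derivable in V, so is its congruence rule.

**(B)** Adding to V a sequential rule, whose head may use a new symbol, together with its congruence rule if it has one, gives a sequential theory. The only remaining presupposition to check is e″ : A′. It follows from the new rule and A′ ≡ A″. Thus acyclic theories are sequential. Also V[Q] is sequential, and is acceptable if V is.

**(X)** Let t: W → V be a theory map with W acyclic. Let ρ be an equation, or a rule for a new symbol on which t has been defined. If ρ is sequential over W and tρ is derivable, then adding ρ, with its congruence rule if it has one, keeps W acyclic and t a theory map. This follows from (A), since tρ is sequential.

A *variant* of a sequential rule is obtained by replacing each slot e, at position (Θ; Γ; B), by an expression ẽ such that Θ derives Γ ⊢ e ≡ ẽ : B.

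**Lemma 7.** Over V, a variant of a sequential rule is sequential, and is derivable if and only if the original rule is.

*Proof.* Suppose the two lists of premises before the i-th are sequential and derive each other. By (C), the new i-th premise is well-formed, so (F2) applies to both extended lists. By (C) again, the two i-th premises derive each other over the preceding ones. Induct along the premises, then apply the same argument to the conclusions. ∎

Let V also be acceptable, and let h be a syntax map from its signature to itself. Say that h *fixes* a symbol c, with rule P ⟹ B[ĉ], if P derives ĉ ≡ h(ĉ) : B. The second condition on a replacement is that st fixes every symbol.

**Lemma 8.** If Q derives Γ ⊢ B[e] and h fixes the symbols in e, then Q derives Γ ⊢ e ≡ h(e) : B.

*Proof.* Work in V[Q], where the metavariables are fixed symbols, and induct on e. For a variable, use reflexivity. Let e = c(I), where c has premises P, and put K = hI. By (F4), I is valid. By induction, its components are equal to those of K.

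We show along P that (I,K) is valid for $P_\equiv$. If this holds before the i-th premise, Lemma 6 shows that each slot of that premise has equal I- and K-instances. Then (C) gives the K-instance of the premise.

Congruence and the assumption on c now give c(I) ≡ c(K) ≡ K(hĉ) = h(e). The types agree by Lemma 6 and (F4). ∎

**Corollary 9.** In a replacement, t is conservative: it reflects derivability of sequential equations and inhabitation of sequential rule boundaries.

*Proof.* If tρ is a derivable equation, so is stρ. By Lemma 8, stρ is a variant of ρ, so ρ is derivable. Likewise, if tP ⟹ (tB)[e] is derivable, so is stP ⟹ (stB)[se]. This is a variant of P ⟹ B[se]. ∎

## 3. Small replacements: proof of Theorem 1

Let T be acceptable and sequential. Call a rule *basic* if it is not the congruence rule of a symbol. We first name all slots. We then type-check the named expressions, postulating each equation that the type checker asks for.

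**Step 1: naming.** Process the slots of each basic rule R in order. Suppose that, after the earlier slots have been replaced, the slot e has position (Θ; Γ; B). Add a new symbol n with rule

$$\Theta,\Gamma^\sharp\Longrightarrow B^\sharp[\hat n],$$

and set t(n̂) = e♯. Replace e by the application e° of n to the metavariables of Θ and the variables of Γ. Then t(e°) = e.

When all slots have been replaced, add the resulting rule R°. If R is the rule of a symbol S, introduce S at this point and let t send it to itself. Thus tR° = R.

By (P), each added rule is sequential over the preceding ones. Its t-image is either R or the promoted typing of a slot of R, and so is derivable. By (X), we obtain an acyclic theory W₀, containing the symbols of T, and a theory map t: W₀ → T.

**Step 2: checking.** To *assert* an equation Γ ⊢ E over Θ is to add the rule Θ, Γ♯ ⟹ E♯. By (P) and (X), this is permitted if the equation is well-formed in the current theory and T derives its t-image from tΘ.

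We define Check(Θ; Γ; B; e) under the following preconditions:

- Θ is sequential and Γ ⊢ B is well-formed over Θ in the current theory;
- e contains only symbols of T, metavariables of Θ and variables;
- T derives tΓ ⊢ (tB)[e] from tΘ.

The procedure makes only permitted assertions, after which Θ derives Γ ⊢ B[e]. We define it and prove this by recursion on e, using (F4) in T[tΘ].

*Case e = x, with required type A.* Assert Γ(x) ≡ A. Both sides are types, and the t-image holds by (F4). The variable rule and conversion then give x : A.

*Case e = c(I), where c is a symbol or metavariable.* Let ρ be the rule of c in W₀[Θ]. Then tρ is its rule in T[tΘ], and tI = I. By (F4), I is valid for tρ in tΓ.

Process the premises Δᵢ ⊢ Jᵢ of ρ in order. Once the earlier instantiated premises are derivable, Γ, IΔᵢ ⊢ IJᵢ is well-formed, because ρ is sequential. Its t-image is derivable.

- If it is an equation, assert it.
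- If it is an object judgement, call Check on its context, boundary and head. The head is the proper subexpression Iᵢ of e.

Now I is valid for ρ. If e is a type, we are done. Otherwise ρ gives e : A₀ for some A₀. Assert A₀ ≡ A, where A is the required type. This is permitted by (F2) and (F4), and conversion gives e : A.

**Step 3: identifying the names.** For each slot e, with the position (Θ; Γ; B) used in Step 1, call Check(Θ; Γ; B; e). The preconditions hold because T is sequential. Then assert e° ≡ e : B. Both sides are now well-typed, and the t-image is an instance of reflexivity.

Each slot contributes a finite chain of equations over W₀. Their union with W₀ is an acyclic theory W, and t: W → T is a theory map.

Let s be the inclusion of signatures. Each basic rule R is a variant of R° over W, so it is sequential and derivable by Lemma 7. Its congruence rule, if any, is derivable by (A). Hence s is a theory map, and ts = id. The map st is the identity on old symbols and fixes the new ones by the equations e° ≡ e. So W is a replacement.

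**Size.** There is one new symbol per slot, hence at most N. There are at most N calls of Check, each making at most q+1 assertions itself. Step 3 adds one more equation per slot. This gives at most (q+2)N equations.

The recursion has depth at most N, and each level extends the context by one premise context. Every slot of an asserted rule is, up to promotion, a subexpression of T or a name applied to generic metavariables, variables and subexpressions of T. All these objects therefore have polynomial size. The procedure only traverses and instantiates expressions, so it runs in polynomial time. ∎

For (U), the construction gives the following, with a duplicate equation and the congruence rules omitted:

$$U_1\ \mathsf{type},\quad \mathsf u:U_1,\quad U_2\ \mathsf{type},\quad (a:U_2\Longrightarrow\mathsf{El}(a)\ \mathsf{type}),$$
$$U_1\equiv U_2,\quad U_1\equiv\mathsf{El}(\mathsf u),\quad U_2\equiv\mathsf{El}(\mathsf u).$$

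## 4. A lifting lemma

Without sequentiality, a derivation can pass through cyclic or ill-formed contexts. We handle these by considering all their instances in well-formed contexts.

Consider an *upper* and a *lower* system, each consisting of a theory and a set of hypotheses. Assume that the upper theory is sequential and that every upper hypothesis is well-formed in the upper system. Let π be a syntax map from upper to lower expressions, with the metavariables of the hypotheses treated as symbols. Assume that π preserves derivability and satisfies:

**(E)** A well-formed upper equation is derivable whenever its π-image is.

For a well-formed upper context Ξ and a lower object boundary B, write Ξ ⊢ u ∈ B if the upper system derives Ξ ⊢ B₁[u] for some B₁ with πB₁ = B. By (F2), (E) and conversion:

**(∗)** If Ξ ⊢ u ∈ B, then Ξ ⊢ B₂[u] is derivable for every well-formed B₂ whose π-image is B, or is derivably equal to B.

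Let Γ be any lower raw context. A substitution g of upper terms in Ξ for the variables of Γ is *fitting* if Ξ is well-formed and each g(x) has a type with π-image Γ(x)[πg]. In that case πg is a well-typed lower substitution.

An upper expression u **lifts** Γ ⊢ B[e] if πu = e and Ξ ⊢ u[g] ∈ B[πg] for every fitting g.

**Lemma 10.** The head of an upper object hypothesis lifts the π-image of that hypothesis. Moreover, consider a lower inference with an object conclusion. Suppose its premises are derivable and its object premises have lifts. Then its conclusion has the following lift.

- (a) For the variable rule: the variable.
- (b) For conversion: the lift of the term premise.
- (c) For substitution along f: the expression u[f̃]. Here u lifts the main premise, and f̃(x) lifts the premise for x, or is the variable f(x) if that premise is omitted.
- (d) For an instance of πρ, where ρ = (Q ⟹ B[v]) is an upper rule: the expression Ĩ(v), where Ĩ consists of the lifts of the object premises.

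*Proof.* In each case the π-image is the required head. Fix a fitting g with terms in Ξ.

For a hypothesis with context (xⱼ : Aⱼ), induction on j shows that Aⱼ[g] is a type and, by (∗), that g(xⱼ) : Aⱼ[g]. Substitute g into the hypothesis.

(a) This is the definition of fitting.

(b) Suppose we convert from A to C, and U lifts the premise C type. Then U[g] is an upper type with image C[πg]. Substituting πg into the equality premise gives A[πg] ≡ C[πg]. Apply (∗).

(c) The substitution x ↦ f̃(x)[g] is fitting. At a checked variable this follows from the given lift. At an omitted one it follows because g is fitting. Now use that u is a lift.

(d) Let the lower instantiation be I, in context Γ, and put K = Ĩ[g]. We show along Q that K is valid in Ξ.

Suppose the premises before Δ ⊢ J hold under K. Then Ξ, KΔ ⊢ KJ is well-formed, since ρ is sequential. Extend g by the identity on the variables of Δ. By weakening and the variable rule, the extension g⁺ is a fitting substitution for Γ, I(πΔ), with terms in Ξ, KΔ.

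The π-image of Ξ, KΔ ⊢ KJ is the corresponding lower premise substituted along πg⁺, and so is derivable. If J is an equation, apply (E). Otherwise, apply the lifting property of that premise to g⁺ and use (∗).

Thus K is valid, and ρ gives Ξ ⊢ (KB)[Kv]. This is the required typing of Ĩ(v)[g]. ∎

## 5. The exact criterion: proof of Theorem 2

**1 ⇒ 2.** Acyclic theories are sequential.

**2 ⇒ 3.** Let V consist of the rules tρ for ρ in W. It is congruous, and translating the checks of W shows that it is sequential. Its rules are derivable in T. Conversely, for each rule R of T, translating a derivation of sR gives a V-derivation of tsR = R.

**3 ⇒ 1.** Let V be a sequential axiomatisation of T. By (F1), V and T derive the same judgements from any hypotheses.

*Step 1: saturation.* Start with the empty theory W₀. Form Wₙ₊₁ from Wₙ by adding:

- every equation sequential over Wₙ whose t-image is derivable in T;
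- for every sequential object rule boundary Q ⟹ B over Wₙ, and every e such that tQ ⟹ (tB)[e] is derivable in T, a symbol c with rule Q ⟹ B[ĉ], its congruence rule, and t(ĉ) = e.

By (X), applied with target V, the union W is acyclic and t: W → T is a theory map.

Let Θ be sequential over W. Any finite collection of W-derivations lies in some Wₙ. Hence (P) shows that t satisfies (E), with upper system (W, Θ) and lower system (T, tΘ). It also shows that if Γ ⊢ B is well-formed over Θ and T derives tΓ ⊢ (tB)[e] from tΘ, then Θ derives Γ ⊢ B[u] for some u with tu = e.

Apply the last observation to the slots of a rule ρ of V, in order. We obtain a rule ρ° of W with tρ° = ρ. If ρ is an object rule, we take ρ° to be the rule of a symbol $c_\rho$.

*Step 2: the section.* For each symbol S of T, choose a V-derivation $D_S$ of its rule. Label the object judgements in $D_S$ recursively by W-expressions:

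- a hypothesis or an instance of the variable rule is labelled by its head;
- a conversion keeps the label of its term premise;
- a substitution substitutes labels as in Lemma 10(c);
- an instance of ρ is labelled by $c_\rho$ applied to the labels of its object premises.

The t-image of each label is the head of its judgement. Define s(Ŝ) to be the label at the root. Then ts = id. It remains to show that s is a theory map and that st fixes every symbol.

*Step 3.* **Claim.** Let Θ be sequential over W. If T derives Γ ⊢ B[e] from tΘ, then se lifts this judgement.

Induct on the T-derivation. Hypotheses, variables, conversions and substitutions are covered by Lemma 10, since s commutes with substitution. As T is acceptable, the only other case is an instance I of the rule of a symbol S. Its premises are derivable, and by induction the components of sI lift its object premises.

Now use a second induction, on $D_S$. We show that if Δ ⊢ J has label u, then (sI)(u) lifts Γ, IΔ ⊢ IJ. For a hypothesis of $D_S$, this is what the first induction supplied. Instantiation by I turns every other inference into an inference of the same kind, whose premises are derivable by (F1). A substitution is extended by the identity on Γ, with those premises omitted. So Lemma 10 applies, with (d) used for ρ = tρ°.

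At the root we obtain the lift (sI)(sŜ) = s(S(I)). This proves the claim.

*Step 4: conclusion.* Suppose Θ derives Γ ⊢ B[u] in W, with Γ well-formed. Apply the claim to its t-image. The identity substitution, with terms in Γ, is fitting for tΓ. Thus (∗) gives Γ ⊢ B[stu]. Since tstu = tu, condition (E) gives

$$\Gamma\vdash u\equiv stu:B.\tag{2}$$

In particular, st fixes every symbol of W.

For a rule ρ of V, equation (2) shows that sρ = stρ° is a variant of ρ°, with its head, if any, replaced by an equal one. By Lemma 7 and (C), sρ is derivable. So s is a theory map V → W. Every rule of T is derivable in V, so s is also a theory map T → W. Hence W is a replacement.

**Finiteness.** Suppose T is finite. By induction on its stage, each rule of W lies in a finite acyclic subtheory. Choose a finite acyclic subtheory F containing all symbols and rules used in s and in derivations of the rules sR, for R in T. Then s: T → F and t: F → T are theory maps.

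List the symbols c₁, …, cₘ of F in order of stage. We successively add equations making st fix them. Suppose the symbols before c are fixed, and let the rule of c be Q ⟹ B[ĉ].

The rule stQ ⟹ (stB)[stĉ] is derivable in F. The slots of Q ⟹ B contain only earlier symbols, so by Lemma 8 this rule is a variant of Q ⟹ B[stĉ]. By Lemma 7 the latter is derivable. Therefore

$$Q\Longrightarrow \hat c\equiv st\hat c:B$$

is sequential. Its t-image follows by reflexivity, so (X) permits us to add it. After m steps we have a finite replacement. ∎

## 6. Removing cycles among premises

Premises can be cyclic even when their checks use no specific rules. For example, consider

$$a:M(a),\quad (x:M(a)\vdash M(x)\ \mathsf{type}),\quad b:M(a)\ \Longrightarrow\ a\equiv b:M(a).$$

Substituting a for x shows that M(a) is a type. This rule alone is an acceptable theory satisfying (ctx) and (rule), but no ordering makes its premises sequential.

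**Lemma 11.** Let V be sequential. Let P be a finite tight premise family, each of whose members is well-formed using all of P as hypotheses. Then there is a sequential family Q, containing the metavariables of P, such that:

1. Q derives every member of P;
2. P derives every member of φQ, for an instantiation φ that is the identity on the metavariables of P.

*Proof.* For each object premise x₁ : A₁, …, xₙ : Aₙ ⊢ M(x̄) : A, take new type metavariables U₁, …, Uₙ, U. Let Δ° be the context in which xⱼ has type Uⱼ(x₁, …, xⱼ₋₁). Put the following premises in Q₀:

$$\Delta^\circ_{<j}\vdash U_j(x_1,\dots,x_{j-1})\ \mathsf{type}\quad(1\le j\le n),$$
$$\Delta^\circ\vdash U(\bar x)\ \mathsf{type},\qquad \Delta^\circ\vdash M(\bar x):U(\bar x).$$

For a type premise, omit U and end with Δ° ⊢ M(x̄) type. The family Q₀ is sequential. Let φ send Uⱼ to Aⱼ, U to A, and M to itself. Then P derives φQ₀.

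Form Qₖ₊₁ by adding to Qₖ every equation that is well-formed over Qₖ and whose φ-image follows from P. Let $Q_\infty$ be the union. Then §4 applies, with upper system (V, $Q_\infty$), lower system (V, P), and π = φ. Condition (E) holds because derivations are finite.

Every object judgement derivable from P is lifted by its own head. This follows by induction from Lemma 10, since φ leaves the rules of V unchanged and each object hypothesis in P is the image of a hypothesis in Q₀ with the same head.

Now let Δ ⊢ J be a member of P, with Δ = (xⱼ : Aⱼ). If $\Delta_{<j}$ is well-formed in the upper system, its identity substitution is fitting. The lifting property then shows that Aⱼ is an upper type. Hence Δ is well-formed in the upper system.

The same argument, with (∗), derives the presuppositions of J, taking types before terms. Finally J itself follows, by (∗) if it is an object judgement and by (E) if it is an equation. So $Q_\infty$ derives P.

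Only finitely many hypotheses are used, and each was added using finitely many hypotheses of earlier stages. Take Q₀ together with these hypotheses and their iterated dependencies. Listed by stage, they form the required finite sequential family Q. ∎

**Proof of the positive half of Theorem 3.** The case (ctx) and (prem) is Theorem 1. Suppose T satisfies (ctx) and (rule).

Let V be the union of all sequential theories on the signature of T whose rules are derivable in T. Then V is itself such a theory. We show by well-founded induction that each rule R = (P ⟹ J) of T is derivable in V.

The checks of R use earlier rules, so they can be made in V. Take Q and φ from Lemma 11, and put ρ = (Q ⟹ J). Since Q derives P, the rule ρ is sequential over V and derivable in T.

If R is an object rule, Lemma 6 shows that $Q_\equiv$ derives $P_\equiv$. So the congruence rule of ρ follows in T from that of R.

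By (B) and the maximality of V, the rule ρ belongs to V. Instantiating it by φ derives R. Thus V is a sequential axiomatisation, and Theorem 2 applies. ∎

## 7. Cycles that cannot be removed

**Lemma 12.** Let V be sequential. Let V⁺ be obtained by adding a rule ρ whose premises have empty contexts, together with its congruence rule if it has one. Suppose ⊢ J is well-formed in V and derivable in V⁺, but not derivable in V.

Then some instance of an added rule, in a context well-formed in V, has V-derivable premises and a conclusion that is not V-derivable. If ρ has no premises, this conclusion can be taken to be well-formed in V.

*Proof.* By (F3), take a substitution-free derivation in V⁺. Start at the root and repeatedly move to the first premise that is not V-derivable, using the sequential order where there is one.

At a sequential rule, the earlier premises are V-derivable, so the chosen premise is well-formed in V. At the variable rule, the context is unchanged and the premise has no presuppositions. At an added rule, the context is unchanged.

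The walk ends at an inference whose premises are V-derivable and whose conclusion is not. This must be an added rule. If ρ has no premises, the walk passes through no added rule before ending, so every judgement visited is well-formed in V. ∎

In both examples below, the congruence rules of all symbols are included.

### 7.1 A cycle in one context

Take type constants C, D, E, F, Y, and a type former X with one term argument binding one variable. Let Ω be the context (y : Y, x : X(z.y)). The rules of T are:

1. C, D, E and F are types.
2. a : E ⟹ C ≡ D, and a : E ⟹ C ≡ F.
3. C ≡ D ⟹ Y type.
4. (z : E ⊢ b(z) : Y) ⟹ X(z.b(z)) type.
5. (z : E ⊢ b(z) : Y), p : X(z.b(z)) ⟹ C ≡ D.
6. (Ω ⊢ C ≡ F) ⟹ C ≡ F.

Rules 1–5 form an acyclic theory, because Y is a type in any context containing z : E. They also suffice to check Ω. First Ω, z : E ⊢ y : Y, so Ω ⊢ X(z.y) type. Then x and rule 5 give Ω ⊢ C ≡ D, and hence Ω ⊢ Y type. Thus T is acceptable and satisfies (prem) and (rule).

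**Proposition 13.** T has no replacement.

*Proof.* The only terms are variables. Call the expressions X(z.v) *X-types*. For a raw context Γ, let $\sim_\Gamma$ be the least equivalence relation on type expressions that:

- identifies all X-types;
- identifies C and D if Γ has a variable of an X-type;
- identifies C, D and F if Γ has a variable of type E.

Simultaneous induction on substitution-free derivations gives:

- (i) Γ ⊢ A ≡ A′ implies $A\sim_\Gamma A'$.
- (ii) Γ ⊢ v : A implies $\Gamma(v)\sim_\Gamma A$.
- (iii) Γ ⊢ Y type implies that Γ has a variable of type E or of an X-type.
- (iv) Γ ⊢ X(z.v) type implies that Γ has a variable of type Y.

Rules 2, 4 and 5 use (ii), and rule 3 uses (i). For rule 6, (i) shows that Γ, Ω has a variable of type E, and this variable must lie in Γ. Rule 1 and the structural and congruence rules are immediate.

By (i), ⊢ C ≡ F is not derivable. Also, a well-formed context with no variable of type E has no variable of type Y or of an X-type, since the first such variable would contradict (iii) or (iv). By (ii) and rule 2, it follows that

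$$\Gamma\text{ well-formed and }\Gamma\vdash v:Y\quad\text{imply}\quad\Gamma\vdash C\equiv F.\tag{3}$$

Suppose V is a sequential axiomatisation of T. Add the rule ρ = (Ω♯ ⟹ C ≡ F). Both variables of Ω are typable in Ω, so V⁺ derives Ω ⊢ C ≡ F. Rule 6 is derivable in V, so V⁺ derives ⊢ C ≡ F.

Lemma 12 now gives a well-formed context with a term of type Y in which C ≡ F is not derivable. This contradicts (3). By Theorem 2, T has no replacement. ∎

### 7.2 Cycles among premises and rules together

Take a finitely presented monoid and two words w, w′ in its generators. Define T(w,w′) to have:

- a type G and a constant o : G;
- a unary operation on G for each generator;
- the rule a : G ⟹ l(a) ≡ r(a) : G for each relation l = r;
- a type constant Y and the two rules

$$w(o)\equiv w'(o):G\ \Longrightarrow\ Y\ \mathsf{type},\qquad\quad p:Y\ \Longrightarrow\ w(o)\equiv w'(o):G.$$

Without the last rule the theory is acyclic. The presupposition Y type of the premise p : Y follows from that premise by the two displayed rules. So T(w,w′) is finite and acceptable. All premise contexts are empty, so it has no binders and satisfies (ctx).

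**Proposition 14.** T(w,w′) has a replacement if and only if w = w′ in the monoid.

*Proof.* If w = w′, the relations and congruence derive w(o) ≡ w′(o) : G. Then Y is a type without hypotheses, so the theory is sequential and Theorem 1 applies.

Suppose w ≠ w′. Extend the signature by a term constant p₀, with no rule. Every term is a word of unary operations applied to a variable or constant. Let |e| be the value of that word in the monoid.

Induction on substitution-free derivations shows that every derivable judgement, in any raw context, has one of the forms

$$G\ \mathsf{type},\qquad G\equiv G,\qquad e:G,\qquad e\equiv e':G\ \text{ with }|e|=|e'|.$$

Indeed, the structural and monoid rules preserve these forms. The two displayed rules and the congruence rule for Y never apply, since each has a premise not of these forms. In particular, Y is not a type in any context.

Suppose V is a sequential axiomatisation, and add the rule ⟹ p₀ : Y. Then V⁺ derives ⊢ Y type. Lemma 12 gives a context in which p₀ : Y or p₀ ≡ p₀ : Y is well-formed in V. Then Y is a type in that context, a contradiction. By Theorem 2 there is no replacement. ∎

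**Completion of the proof of Theorem 3.** Proposition 13 gives a counterexample for every subset not containing (ctx). Proposition 14, with w ≠ w′, gives one for the subset containing only (ctx). The remaining subsets were treated in §6. ∎

**Proof of Theorem 4.** By Theorem 2, a finite acceptable theory has a replacement if and only if it has a finite one. A finite replacement is certified by finitely many finite derivations, so the property is Σ⁰₁. The uniform word problem for finitely presented monoids is Σ⁰₁-complete, by Post's encoding of Turing machines [Po]. Proposition 14 reduces that problem to the existence of a replacement. ∎
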